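\documentclass[10pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rek}[thm]{Remark}

\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\floor}[1]{\left\lfloor#1\right\rfloor}
\newcommand{\B}{\mathbf{B}}

\title{A short proof of the length bound for bounded step functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Bell and Bober which bounds the length
of an integral factorial ratio in terms of its height. Their lower bound for
the mean square of the associated step function is obtained, in a stronger
form, from M\"obius inversion and two applications of the Cauchy--Schwarz
inequality.
\end{abstract}

\maketitle

\section{Introduction}

Given positive integers $a_1,\ldots,a_K,b_1,\ldots,b_L$, consider the sequence
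\[
  u_n=\frac{(a_1n)!\cdots(a_Kn)!}{(b_1n)!\cdots(b_Ln)!}.
\]
Whether all of its terms are integers is decided by the sign of the step
function
\begin{equation}\label{f}
  f(x)=\sum_{k=1}^K\floor{a_kx}-\sum_{l=1}^L\floor{b_lx}.
\end{equation}
Throughout the paper we assume that
\begin{equation}\label{conditions}
  \sum_{k=1}^K a_k=\sum_{l=1}^L b_l
  \qquad\text{and}\qquad a_k\ne b_l\ \text{ for all } k,l.
\end{equation}
Repetitions among the $a_k$, or among the $b_l$, are allowed. The number
$D=L-K$ is called the \emph{height}, and $N=K+L$ the \emph{length}.

The integral ratios of height $1$ were classified by Bober \cite{Bober}, and
they all have length at most $9$. Bell and Bober
\cite[Theorems 1.1 and 1.2]{BB} proved that the length is bounded for every
height. Their results are the following, with absolute implied constants. (We
write $\log 2D$ and $\log 2A$ so as to include the cases $D=1$ and $A=1$.)

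\begin{thm}\label{nonnegative}
Let $f$ be given by \eqref{f} and \eqref{conditions}. If $f(x)\ge0$ for all
$x$, then
\[
  K+L\ll D^2(\log 2D)^2.
\]
\end{thm}

The second theorem settled a conjecture of Borisov \cite{Borisov}, which arose
from the study of cyclic quotient singularities.

\begin{thm}\label{bounded}
Let $f$ be given by \eqref{f} and \eqref{conditions}. If $|f(x)|\le A$ for all
$x$, then
\[
  K+L\ll A^2(\log 2A)^2.
\]
\end{thm}

\begin{rek}
Both theorems come from an explicit lower bound for the mean square of $f$,
which is stated and proved in Section \ref{main}. In Section \ref{remarks} we
check that it implies the explicit bound \cite[Theorem 3.1]{BB} for every value
of the free parameter appearing there.
\end{rek}

Several proofs are known. Bell and Bober pass from the Fourier coefficients of
$f$ to a mean value involving the Riemann $\zeta$-function, using a theorem of
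Carlson. Following a suggestion of Soundararajan, they then replace $\zeta$ by a
truncated Euler product, which they estimate by an effective form of Mertens'
theorem. Schmerling \cite{Sch} refined this method and replaced $\log D$ by
$\log\log D$. Soundararajan \cite[Propositions 2.2, 3.2 and 3.4]{Sound} gave a
combinatorial proof of that sharper bound, and found the asymptotic size of the
least possible mean square. He splits the list of parameters at a prime, derives
recursive inequalities, and solves them by induction on both the length and the
number of primes. He also notes that the method of Lewko and Radziwi\l\l\
\cite{LR} for GCD sums, which uses high moments of a random Euler product, could
be adapted to the problem. A further proof of Theorem \ref{bounded} is in
unpublished notes of Bombieri and Bourgain \cite{BoBo}. We have not seen
\cite{BoBo} or \cite{Sch}, and rely on the accounts in \cite{BB} and
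\cite{Sound}.

The proof given here needs no Dirichlet series, Euler products, estimates for
primes or induction. We recover the multiplicity of each parameter from the
Fourier coefficients of $f$ by M\"obius inversion, and add up the
multiplicities. This bounds $N$ by a double sum over parameters $n$ and
divisors $d$. The Cauchy--Schwarz inequality in $n$ handles the terms with
$d\le N$, and the same inequality in $d$ handles the rest.

The formula for the Fourier coefficients as a divisor sum is in
\cite[Lemma 3.3 and Remark 3.5]{BB}. Inverting such a formula is a classical
device for systems of dilated functions; see the biorthogonal system in
\cite[Section 5]{HLS}. Our cut at $d=N$ plays the part of Soundararajan's
truncation in \cite{BB}. What we contribute is the direct estimate of the
inverted formula, which replaces the analytic part of \cite{BB}.

\subsection{Notation}
We write $\floor{x}$ for the integer part of $x$, $\{x\}=x-\floor{x}$ for its
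fractional part, $\mu$ for the M\"obius function and $\gamma$ for Euler's
constant.

\section{From factorial ratios to step functions}

The following criterion translates Theorem \ref{nonnegative} into a statement
about factorials. It is not used in the proofs.

\begin{prop}[Landau \cite{Landau}]
The number $u_n$ is an integer for every $n\ge1$ if and only if $f(x)\ge0$ for
every $x\in[0,1]$.
\end{prop}

By \eqref{conditions}, $f$ has period $1$, so this is the hypothesis of Theorem
\ref{nonnegative}. The reduction of that theorem to Theorem \ref{bounded} is
standard; see \cite{Vasyunin} and \cite[Lemma 2.3]{BB}.

\begin{lem}\label{reflection}
If $f(x)\ge0$ for all $x$, then $f(x)\le D$ for all $x$.
\end{lem}

\begin{proof}
Since $\floor{y}+\floor{-y}=-1$ when $y$ is not an integer, we have
$f(x)=D-f(-x)\le D$ for irrational $x$. The inequality extends to all $x$
because $f$ is continuous from the right.
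\end{proof}

\section{Proof of the main theorem}\label{main}

We shall prove the following explicit bound.

\begin{thm}\label{explicit}
Let $f$ be given by \eqref{f} and \eqref{conditions}, and put $D=L-K$ and
$N=K+L$. Then
\begin{equation}\label{mean-square}
  \int_0^1 f(x)^2\dx\ \ge\ \frac{D^2}{4}+\frac{N}{2\pi^2(2+\log N)^2}.
\end{equation}
\end{thm}

First we deduce the theorems of the introduction.

\begin{proof}[Proof of Theorems \ref{nonnegative} and \ref{bounded}]
Suppose that $|f|\le A$. The function $f$ takes integer values and, by
\eqref{mean-square}, is not identically zero, so $A\ge1$. Also by
\eqref{mean-square},
\[
  N\le 2\pi^2A^2(2+\log N)^2.
\]
As $(2+\log N)^2\ll\sqrt N$, this gives $N\ll A^4$, and hence
$2+\log N\ll\log 2A$. Substituting this back into the display proves Theorem
\ref{bounded}. If $f\ge0$, then Lemma \ref{reflection} allows us to take $A=D$,
which proves Theorem \ref{nonnegative}.
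\end{proof}

For the proof of Theorem \ref{explicit}, define for $n\ge1$
\[
  g(n)=\#\{k:a_k=n\}-\#\{l:b_l=n\},
  \qquad
  c(n)=\sum_{d\mid n}\frac{g(n/d)}{d}.
\]

\begin{lem}\label{parseval}
We have
$\displaystyle\int_0^1f(x)^2\dx=\frac{D^2}{4}+\frac1{2\pi^2}\sum_{n=1}^\infty c(n)^2$.
\end{lem}

\begin{proof}
We have $\sum_a ag(a)=0$ and $\sum_a g(a)=-D$. Hence the Fourier series
$\frac12-\{x\}=\sum_{d\ge1}\sin(2\pi dx)/(\pi d)$ gives, in $L^2[0,1]$,
\[
  f(x)=\frac D2+\sum_{a}g(a)\Big(\frac12-\{ax\}\Big)
      =\frac D2+\frac1\pi\sum_{n=1}^\infty c(n)\sin(2\pi nx),
\]
the sum over $a$ being finite. Now apply Parseval's identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{explicit}]
Put $C=\big(\sum_{n\ge1}c(n)^2\big)^{1/2}$. By Lemma \ref{parseval} it is enough
to show that $\sqrt N\le(2+\log N)C$.

Let $S$ be the set of values taken by the $a_k$ and $b_l$, so that $|S|\le N$.
Since no $a_k$ equals any $b_l$, we have $\sum_{n\in S}|g(n)|=N$. M\"obius
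inversion of $nc(n)=\sum_{a\mid n}ag(a)$ gives
$g(n)=\sum_{d\mid n}\mu(d)c(n/d)/d$. Therefore, setting $c(r)=0$ when $r$ is not
an integer,
\[
  N=\sum_{n\in S}|g(n)|
  \le\sum_{d\le N}\frac1d\sum_{n\in S}|c(n/d)|
    +\sum_{n\in S}\sum_{d>N}\frac{|c(n/d)|}{d}.
\]
In each inner sum the arguments $n/d$ are distinct, so the Cauchy--Schwarz
inequality gives
\[
  \sum_{n\in S}|c(n/d)|\le C\sqrt N
  \qquad\text{and}\qquad
  \sum_{d>N}\frac{|c(n/d)|}{d}\le C\Big(\sum_{d>N}\frac1{d^2}\Big)^{1/2}
  \le\frac{C}{\sqrt N}.
\]
Thus
\[
  N\le(1+\log N)\,C\sqrt N+N\cdot\frac{C}{\sqrt N}=(2+\log N)\,C\sqrt N,
\]
as required.
\end{proof}

\section{Explicit bounds and remarks}\label{remarks}

The explicit bound \cite[Theorem 3.1]{BB} asserts that, for every $M>285$,
\begin{equation}\label{old}
  2\pi^2\Big(\int_0^1f(x)^2\dx-\frac{D^2}4\Big)
  \ge\frac{N}{Z^2}-N^2\Big(\frac{2Z}{\sqrt{M-1}}+\frac1{M-1}\Big),
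\end{equation}
where $Z=e^\gamma(\log M)\big(1-\frac1{2(\log M)^2}\big)^{-1}$. This is contained
in Theorem \ref{explicit}. Indeed, $Z>\frac32\log M>2+\log M$. So if $M\ge N$,
the right side of \eqref{old} is less than $N/(2+\log N)^2$. If $M<N$, it is
negative, because $N^2/(M-1)>N>N/Z^2$.

Let $\B(D)$ be the greatest length of a nonnegative $f$ of height $D$. For such
an $f$, Lemma \ref{reflection} gives $\int_0^1f^2\le D\int_0^1f=D^2/2$, and so
Theorem \ref{explicit} yields
\[
  \frac{N}{(2+\log N)^2}\le\frac{\pi^2D^2}{2}.
\]
The left side increases for $N\ge1$. It exceeds $5>\pi^2/2$ at $N=300$, and it
exceeds $19.9>2\pi^2$ at $N=1800$. Hence
\[
  \B(1)<300\qquad\text{and}\qquad\B(2)<1800,
\]
where \cite{BB} has $112371$ and $502827$.

Longer arguments give more. It is known that $\B(1)=9$ \cite{Bober}, and that
$\B(2)<82$ and $\B(D)\ll D^2(\log\log(D+2))^2$ \cite{Sch,Sound}. The proof above
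does not recover these later refinements.

\end{document}
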